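\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Hh}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{\sc Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Global uniqueness on homogeneous spheres]{Global uniqueness of solutions to the Yamabe problem on quaternionic and octonionic Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rescaling the fibers of the quaternionic or octonionic Hopf fibration gives a family of homogeneous metrics $g_t$ on $S^{4n+3}$ or $S^{15}$, which are Einstein only at $t=1$ and at one value $t_E<1$. We prove that, for every $n\geq1$ and every $t\geq t_E$ with $t\neq1$, the only constant scalar curvature metrics conformal to $g_t$ are its constant multiples. The same holds for the canonical variation of every closed $3$-Sasakian manifold of dimension at least $7$.
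\end{abstract}
\maketitle

\section{Introduction}

Every conformal class on a closed manifold of dimension $m\geq3$ contains a metric of constant scalar curvature, obtained by minimizing the Hilbert--Einstein functional. If this curvature is nonpositive, the maximum principle shows that the metric is unique up to scale. In the positive case there may be many solutions, and the classes in which all of them are known are rare. The basic examples are the classes of Einstein metrics, where Obata~\cite{Oba} proved uniqueness except on the round sphere, and those of the products $S^1\times S^{m-1}$, analyzed by Schoen~\cite{Sch}.

Bettiol and Piccione~\cite{BP} asked for a classification of all solutions in a given conformal class, and studied this problem locally near homogeneous metrics on spheres. They found that bifurcation occurs along two families, associated with the Hopf fibrations
\[
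S^3\to S^{4n+3}\to\mathbb HP^n,\qquad S^7\to S^{15}\to S^8(\tfrac12).
\]
Multiplying the round metric by $t^2$ along the fibers gives metrics $g_t$ invariant under $\Sp(n+1)\Sp(1)$ and $\Spin(9)$, respectively. Inhomogeneous solutions branch off from $g_t$ at a sequence $1>t_1>t_2>\dots$ tending to $0$, whereas for $t>t_1$, $t\neq1$, the metric $g_t$ is a strict local minimizer. On global uniqueness, \cite[Section 8]{BP} shows that it is an open condition away from the bifurcation values. This leaves the following problem.

\begin{question}
For which $t$ is $g_t$ the only solution to the Yamabe problem in its conformal class, up to scale?
\end{question}

Besides the round metric $g_1$, each family contains one Einstein metric $g_{t_E}$, found by Jensen~\cite{Jen} and by Bourguignon and Karcher~\cite{BK}. Our main results (Theorems~\ref{thm:long} and~\ref{thm:short}) say that \emph{if $t\geq t_E$ and $t\neq1$, then every constant scalar curvature metric conformal to $g_t$ is a constant multiple of $g_t$}. Explicitly, this applies to the following metrics, with $t\ne1$:
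\begin{itemize}
\item[(i)] $(S^{4n+3},g_t)$, for all $n\geq1$ and $t^2\geq\frac1{2n+3}$;
\item[(ii)] $(S^{15},g_t)$, for all $t^2\geq\frac3{11}$;
\item[(iii)] the canonical variation $g_t$ of any closed $3$-Sasakian manifold of dimension $4n+3\geq7$, for all $t^2\geq\frac1{2n+3}$.
\end{itemize}
No assumption is made on the energy, Morse index or symmetry of the competing solution, and the manifolds in (iii) need not be homogeneous. The lower bound on $t$ cannot be removed. Uniqueness fails for $t<t_1$, and $t_1/t_E>\frac34$ on $S^7$ and $S^{15}$. In high dimensions it already fails at a value of $t$ of order $t_E/\sqrt{\log n}$, where $g_t$ is still a strict local minimizer (Proposition~\ref{prop:sharp}).

Let us recall the earlier results. The local theory of \cite{BP} was extended to all homogeneous metrics on spheres by Lauret~\cite{Lau} and by Bettiol, Lauret and Piccione~\cite{BLP}. More general submersions were studied by Otoba and Petean~\cite{OP} and Narita~\cite{Nar}. A comparison criterion of Kato~\cite{Kat} shows that $(S^{4n+3},g_t)$ is a minimizer if $t^2\geq\frac{4n+5}3$, see also~\cite{Ham}, but it does not exclude solutions of higher energy. To our knowledge, uniqueness for $g_t$ was previously available only for $t=t_E$, for $\scal(g_t)\leq0$, and in unspecified neighborhoods of these parameters, by perturbation arguments as in \cite{BP,BWZ,LPZ}. Such arguments do not apply near $t=1$, where the solutions on the round sphere form a noncompact family.

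The proof is by integration of a divergence. For a conformal solution $v^{-2}g$ on a non-Einstein background, Obata's identity contains an indefinite Ricci term. We first weight his vector field by $\Delta v$, in the spirit of the identities of Jerison and Lee~\cite{JL}, and correct it using the vertical and horizontal parts of $\nabla v$. The nonintegrability of the horizontal distribution then allows us to trade the remaining Ricci term for a mixed component of the Hessian. Finally, we add a weighted Bochner formula twisted by a component of the Weyl tensor; formulas of this type are familiar from superrigidity~\cite{MSY}. For a suitable choice of coefficients, the resulting divergence is nonnegative, and vanishes only where the horizontal gradient of $v$ does.

We do not settle the interval $t_1\leq t<t_E$, nor do we classify the solutions for $t<t_1$. The circle fibrations and the $\Sp(n+1)$-invariant metrics with non-round fibers are not treated either.

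The paper is arranged as follows. Section~\ref{sec:setup} rewrites the Yamabe equation, and Section~\ref{sec:curv} describes the curvature of $g_t$. Section~\ref{sec:div} proves the divergence inequality. It is applied to $t>1$ in Section~\ref{sec:long} and to $t<1$ in Section~\ref{sec:short}. Section~\ref{sec:final} discusses Yamabe constants and the failure of uniqueness for small $t$.

\section{Setup for the Yamabe problem}\label{sec:setup}

Let $(M^m,g)$ be closed and connected, with constant scalar curvature $m(m-1)\kappa$. As uniqueness is classical for $\kappa\leq0$, \emph{we assume $\kappa>0$ in all proofs}. We identify symmetric $2$-tensors with endomorphisms, write $1$ for the identity, sum over repeated indices in orthonormal frames, and put $\Delta=\operatorname{tr}\nabla^2$.

Suppose that $v^{-2}g$ has constant scalar curvature $m(m-1)\tilde\kappa$. Then $v$ is smooth and $\tilde\kappa>0$. Set
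\[
\xi=\frac{\nabla v}v,\quad \tau=\frac{\Delta v}{mv},\quad H=\frac{\nabla^2v}v-\tau g,\quad B=\frac{\Ric-(m-1)\kappa g}{m-2},\quad P=H+B.
\]
Thus $B$ and $P$ are the trace-free Schouten tensors of $g$ and $v^{-2}g$.

\begin{lemma}\label{lem:basic}
We have $|\xi|^2<2\tau+\kappa$, and
\[
\nabla\xi=H+\tau g-\xi\otimes\xi,\qquad \nabla\tau=H\xi-(\tau+\kappa)\xi,\qquad \dv H=\dv P=(m-2)P\xi .
\]
\end{lemma}

\begin{proof}
The formula for $\nabla\xi$ is immediate. The Yamabe equation reads $\tilde\kappa v^{-2}=\kappa+2\tau-|\xi|^2$. This gives the inequality and, upon differentiation, the formula for $\nabla\tau$. The last formula follows from $\dv(vH)=(m-1)\nabla(v\tau)+\Ric(\nabla v)$ and $\dv B=0$.
\end{proof}

We use the weighted divergence
\[
\D Y=v^{m-4}\dv(v^{4-m}Y)=\dv Y-(m-4)\langle Y,\xi\rangle ,
\]
which satisfies $\int_Mv^{4-m}\,\D Y=0$ for every Lipschitz vector field $Y$.

\section{Curvature of the canonical variation}\label{sec:curv}

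From now on, $(M,g_1)$ is a closed connected $3$-Sasakian manifold of dimension $4n+3\geq7$, such as the round $S^{4n+3}$, or it is the round $S^{15}$ with its octonionic fibration. The vertical and horizontal distributions $\V$ and $\Hh$ have ranks $(k,l)=(3,4n)$ or $(7,8)$, and $m=k+l$. Let $g_t=t^2g_1|_\V+g_1|_\Hh$ and $t_E^2=\frac{k-1}{m+k}$. For $t\ne1$, we work with the homothetic metric $g=t^2g_t$ and the constants
\[
\varepsilon=1-t^{-2},\qquad \mu=m+1+(k-1)\varepsilon,\qquad \nu=\mu-1-\tfrac{3k}{l-1}.
\]
Note that $t>t_E$ if and only if $\mu>0$.

\subsection{The vertical projection}
Let $\Pi$ be the orthogonal projection onto $\V$, and $\Pi_0=\Pi-\frac km$. We write $\xi_1=\Pi\xi$ and $\xi_2=\xi-\xi_1$. For an orthonormal basis $\{V_a\}$ of $\V$, the O'Neill tensor gives
\begin{equation}\label{eq:nablaPi}
\nabla_X\Pi=\sum_a\big(V_a\otimes J_aX+J_aX\otimes V_a\big),
\end{equation}
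where the $J_a$ are anticommuting orthogonal complex structures on $\Hh$, extended by zero to $\V$. In particular, $\Hh$ is bracket generating, so \emph{$v$ is constant as soon as $\xi_2\equiv0$}. Moreover,
\begin{equation}\label{eq:Pi}
\dv\Pi=0,\qquad(\nabla_X\Pi)(X,X)=0,\qquad\Delta\Pi=-2m\Pi_0 .
\end{equation}
The first two formulas follow from \eqref{eq:nablaPi}. The diagonal blocks of the third come from differentiating $\Pi^2=\Pi$ twice. On the spheres, its mixed block vanishes because $\V$ and $\Hh$ are inequivalent irreducible isotropy modules. The structure tensors of all $3$-Sasakian manifolds obey the same algebraic and first order equations~\cite[Chapter 13]{BG}. Hence this formula, like any formula for covariant derivatives of tensors built from them, passes from $S^{4n+3}$ to the general case.

\subsection{The curvature tensor}
Our sign convention is that the unit sphere has curvature tensor $I_{ijpq}=g_{ip}g_{jq}-g_{iq}g_{jp}$. Define $I_1$ and $I_2$ in the same way from $\Pi$ and $1-\Pi$. An algebraic curvature tensor $Q$ is determined by its action $Q(A)_{jq}=Q_{ijpq}A_{ip}$ on symmetric tensors. We identify a mixed tensor $\sum_a(V_a\otimes T_a+T_a\otimes V_a)$, $T_a\in\Hh$, with $T=(T_a)$, and put $|T|^2=\sum|T_a|^2$, which is half of its squared tensor norm.

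The Gray--O'Neill formulas \cite[Chapter 9]{Bes} give the curvature of $g$ as
\begin{equation}\label{eq:R}
R=I+\varepsilon(\varepsilon-2)I_1-\varepsilon\big(1+\tfrac{3k}{l-1}\big)I_2-3\varepsilon Q+R' .
\end{equation}
Here $Q$ annihilates $g$ and all tensors supported on $\V\times\V$, and it acts on mixed tensors $T$ and on trace-free horizontal tensors $U$ by
\begin{equation}\label{eq:Q}
Q(T)_a=-\sum_{a'\neq a}J_aJ_{a'}T_{a'},\qquad Q(U)=\tfrac k{l-1}U-\sum_aJ_aUJ_a .
\end{equation}
On the spheres $R'=0$. In that case \eqref{eq:R} is also the Gauss equation of a distance sphere with shape operator $1+\varepsilon\Pi$ in a rank one symmetric space with curvatures between $-\varepsilon$ and $-4\varepsilon$. In general, $R'$ is the hyperk\"ahler part of the curvature of the local quaternionic K\"ahler quotient, see \cite{ADS,BG}. It is horizontal, and its contractions with $g$ and with each $J_a$ in any two indices vanish.

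Taking traces in \eqref{eq:R}, we obtain
\begin{equation}\label{eq:bkappa}
B=b\,\Pi_0,\qquad b=\frac{\varepsilon\mu}{m-2},\qquad \kappa=1-\frac{m+k}m\,\varepsilon+\frac{k(k-1)}{m(m-1)}\,\varepsilon^2 .
\end{equation}
We also set
\[
u=\tfrac kmb,\qquad q_0=k\big(1-\tfrac k{l-1}\big),\qquad q_1=(k-1)l,\qquad q_2=k\big(l+1-\tfrac{3k}{l-1}\big),
\]
and
\[
\eta=\langle H,\Pi\rangle,\qquad\zeta=\tfrac12\langle H,\nabla_\xi\Pi\rangle=-H_{ij}(\nabla_i\Pi_{jp})\xi_p ,
\]
where the last equality follows from \eqref{eq:Pi}.

\begin{lemma}\label{lem:Q}
The tensor $Q$ has the following properties.
\begin{itemize}
\item[(i)] Its eigenvalues on mixed tensors are $k-1$ and $-1$, and $J\xi=(J_a\xi)$ lies in the $(k-1)$-eigenspace. Its eigenvalues on trace-free horizontal tensors lie in $[-1,2(k-1)]$.
\item[(ii)] The mixed and horizontal parts $T_\xi$ and $U_\xi$ of $Q(\xi\otimes\xi)$ satisfy
\[
|T_\xi|^2=(k-1)|\xi_1|^2|\xi_2|^2,\qquad\langle T_\xi,J\xi\rangle=0,\qquad|U_\xi|^2=q_0|\xi_2|^4 .
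\]
Both $Q(\xi\otimes\xi)$ and $\nabla_\xi\Pi$ vanish on all pairs $(\xi_i,\xi_j)$, $i,j\in\{1,2\}$.
\item[(iii)] $-\frac12Q_{ijpq}R_{ijpr}\xi_q\xi_r=\varepsilon\big(q_1|\xi_1|^2+q_2|\xi_2|^2\big)$.
\item[(iv)] $(\nabla_iQ_{ijpq})H_{jp}\xi_q=\nu\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On mixed tensors, $Q+1$ is $k$ times the orthogonal projection onto $\{JX:X\in\Hh\}$. If $l=k+1$, then $Q(U)=0$. If $k=3$, then $Q$ has eigenvalue $\frac{3l}{l-1}$ on the trace-free $U$ commuting with all $J_a$, and $-\frac{l-4}{l-1}$ on their orthogonal complement. The multiplicities are $\frac18(l-4)(l+2)$ and $\frac38l(l+2)$.

(ii) Choose $V_1$ with $\xi_1=|\xi_1|V_1$. Then $(T_\xi)_1=0$, $(T_\xi)_a=-|\xi_1|J_aJ_1\xi$ for $a>1$, and
$U_\xi=\sum_aJ_a\xi\otimes J_a\xi-\frac k{l-1}\big(|\xi_2|^2(1-\Pi)-\xi_2\otimes\xi_2\big)$. The claims follow.

(iii) The terms $I,I_1,I_2$ of \eqref{eq:R} do not contribute, since $Q(g)=Q(\Pi)=0$. Neither does $R'$, since the horizontal part of $Q$ is built from products $g\otimes g$ and $J_a\otimes J_a$. By the first Bianchi identity, what remains is
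\[
\tfrac32\varepsilon\,|Q(\cdot,\cdot,\cdot,\xi)|^2=\tfrac\varepsilon2\sum_i|Q(X_i\otimes\xi+\xi\otimes X_i)|^2 ,
\]
where $\{X_i\}$ is an orthonormal basis. By invariance, this is a combination of $\varepsilon|\xi_1|^2$ and $\varepsilon|\xi_2|^2$. The coefficients are $s/k$ and $(s+2s')/l$, where $s$ and $s'$ are the traces of $Q^2$ on mixed and on horizontal tensors. By (i), $s=kl(k-1)$ and $s'=\frac12l(l+2)q_0$, which gives $q_1$ and $q_2$.

(iv) It suffices to treat the spheres. Write $\delta K=(\nabla_iK_{ijpq})H_{jp}\xi_q$. From \eqref{eq:nablaPi} and \eqref{eq:Pi} we get $\delta I_1=0$ and $\delta I_2=3\zeta$. The contracted Bianchi identity $\nabla_iR_{ijpq}=\nabla_p\Ric_{jq}-\nabla_q\Ric_{jp}$ gives $\delta R=-3\varepsilon\mu\zeta$. Now apply $\delta$ to \eqref{eq:R} and divide by $-3\varepsilon$.
\end{proof}

\section{A divergence inequality}\label{sec:div}

\subsection{Five identities}
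Let $C=c_1\Pi+c_2(1-\Pi)$, with $c_1,c_2$ constant, and put $\beta=c_1-c_2$. Note that
\begin{equation}\label{eq:BC}
B(\xi,C\xi)=bc_1\Pi_0(\xi,\xi)+\beta u|\xi_2|^2 .
\end{equation}

\begin{lemma}\label{lem:id}
For every smooth function $F=F(\tau)$,
\begin{align*}
\D(HC\xi)&=\langle C,H^2\rangle+\beta\tau\eta+H(\xi,C\xi)+(m-2)B(\xi,C\xi)-\beta\zeta,\\
\D(\tau P\xi)&=\tau|H|^2+b\tau\eta+|P\xi|^2-P(\xi,B\xi+\kappa\xi),\\
\D(F\xi_2)&=F\big(l\tau-\eta-(m-3)|\xi_2|^2\big)+F'\big(H(\xi,\xi_2)-(\tau+\kappa)|\xi_2|^2\big),\\
\D\big((\nabla_\xi\Pi)\xi\big)&=\zeta+m\,\Pi_0(\xi,\xi),\\
\D\big(Q(H)\xi\big)&=\big\langle Q(H),H-(m-2)\xi\otimes\xi\big\rangle-\nu\zeta+\varepsilon\big(q_1|\xi_1|^2+q_2|\xi_2|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
The first three follow from the product rule, Lemma~\ref{lem:basic} and $\dv\Pi=0$. For the second, note that $\D(P\xi)=\langle P,H\rangle+P(\xi,\xi)$.

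By \eqref{eq:Pi}, the field $(\nabla_\xi\Pi)\xi$ is orthogonal to $\xi$ and has components $-\frac12(\nabla_j\Pi)(\xi,\xi)$. Its divergence is $-\frac12(\Delta\Pi)(\xi,\xi)-(\nabla_j\Pi)(\nabla_j\xi,\xi)$, which gives the fourth identity.

Finally, $v^{4-m}Q(H)\xi$ has components $-v^{2-m}Q_{ijpq}v_{jp}v_q$. Differentiating the factors $v_q$ and $v^{2-m}$ gives the first term of the last identity. Differentiating $Q$ gives $-\nu\zeta$, by Lemma~\ref{lem:Q}(iv). Differentiating $v_{jp}$ gives the last term, by the Ricci identity $\nabla_iv_{jp}-\nabla_jv_{ip}=R_{ijpr}v_r$ and Lemma~\ref{lem:Q}(iii).
\end{proof}

\subsection{Completing the squares}
Given further constants $\alpha,\gamma,\vartheta$ and $c>0$, set $\Theta=\tau+c$ and
\begin{equation}\label{eq:Y}
Y=HC\xi+\tau P\xi+F\xi_2-\gamma(\nabla_\xi\Pi)\xi+\alpha\,Q(H)\xi,\qquad F=\frac{k(b+\beta)^2}{4m}\,\frac\tau\Theta .
\end{equation}
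The estimate for $\D Y$ involves the quantities
\begin{gather*}
e_1=c_1-\kappa-b+u,\qquad e_2=c_2-\kappa+u,\qquad\hat\alpha=\max\{\alpha,-(k-1)\alpha\},\\
\Gamma=\beta+\gamma+\alpha\nu,\qquad\Lambda=2\tau+c_1+c_2+2(k-1)\alpha,\\
W_1=\alpha\varepsilon q_1-(m-2)^2\alpha^2(k-1)\vartheta^2,\\
W_2=\alpha\varepsilon q_2-(m-2)^2\alpha^2\big((k-1)(1-\vartheta)^2+\tfrac12q_0\big).
\end{gather*}

\begin{proposition}\label{prop:main}
At every point where $\Theta>0$, $\tau+c_1\geq0$, and
\begin{gather}
\min\{c_1+c_2,\ c_2+\tfrac\kappa2\}\geq\kappa+2\hat\alpha,\label{eq:h1}\\
4\Theta\big(c_1-c+\tfrac k{2m}(b-\beta)\big)\geq\big(\tfrac k{2m}(b+\beta)\big)^2,\label{eq:h2}
\end{gather}
we have
\begin{equation}\label{eq:main}
\D Y\geq\big((m-3)bc_1-m\gamma\big)\Pi_0(\xi,\xi)+\big(W_1-\tfrac14e_1^2\big)|\xi_1|^2+\Phi\,|\xi_2|^2,
\end{equation}
where
\[
\Phi=W_2+(m-3)(\beta u-F)-(\tau+\kappa-u)F'-\tfrac14(e_2+F')^2-\frac{k\Gamma^2}{4\Lambda}.
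\]
\end{proposition}

\begin{proof}
Decompose $H$ into $\frac m{kl}\eta\,\Pi_0$, a trace-free vertical part $A$, a mixed part $T$ and a trace-free horizontal part $U$. Then $\zeta=\langle T,J\xi\rangle$. Put $c_*=c_1-\frac km\beta$. Lemma~\ref{lem:id} and \eqref{eq:BC} give
\begin{align*}
\D Y={}&(\tau+c_1)|A|^2+\Big[\tfrac m{kl}(\tau+c_*)\eta^2+\big((b+\beta)\tau-F\big)\eta+l\tau F\Big]\\
&+\big\langle(2\tau+c_1+c_2+2\alpha Q)T,T\big\rangle-\big\langle T,2(m-2)\alpha T_\xi+\Gamma J\xi\big\rangle\\
&+\big\langle(\tau+c_2+\alpha Q)U,U\big\rangle-(m-2)\alpha\langle U,U_\xi\rangle\\
&+|P\xi|^2+\big\langle P\xi,e_1\xi_1+(e_2+F')\xi_2\big\rangle\\
&+\big((m-3)bc_1-m\gamma\big)\Pi_0(\xi,\xi)+\alpha\varepsilon\big(q_1|\xi_1|^2+q_2|\xi_2|^2\big)\\
&+\big((m-3)(\beta u-F)-(\tau+\kappa-u)F'\big)|\xi_2|^2 .
\end{align*}
Condition \eqref{eq:h2} is equivalent to $\big(2\Theta-\frac k{2m}(b+\beta)\big)^2\leq4\Theta(\tau+c_*)$. So the quadratic in $\eta$ has nonnegative leading and constant coefficients and nonpositive discriminant, and the first line is nonnegative.

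By \eqref{eq:h1} and Lemma~\ref{lem:Q}(i), the operators in the second and third lines are at least $2\tau+\kappa$ and $\tau+\frac\kappa2$, respectively, and the former multiplies $J\xi$ by $\Lambda$. Minimizing in $T$ and $U$, and using Lemma~\ref{lem:Q}(ii), we bound the sum of these two lines below by
\[
-\frac{k\Gamma^2}{4\Lambda}|\xi_2|^2-(m-2)^2\alpha^2\,\frac{(k-1)|\xi_1|^2|\xi_2|^2+\frac12q_0|\xi_2|^4}{2\tau+\kappa}.
\]
Now use $|\xi|^2<2\tau+\kappa$ and the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
|\xi_1|^2|\xi_2|^2\leq|\xi|^2\big(\vartheta^2|\xi_1|^2+(1-\vartheta)^2|\xi_2|^2\big).
\end{equation}
Completing the square in $P\xi$ in the fourth line finishes the proof.
\end{proof}

\begin{corollary}\label{cor:crit}
Suppose that $\beta=b\neq0$, so that $e_1=e_2=:e$. Let
\[
G=1+\frac{m-3}mc_1+\frac{\alpha\nu}b,\qquad D=c-\kappa+u-\frac e2-\frac{ubc}{4\Theta^2}.
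\]
Assume that $W_1,W_2\geq\frac14e^2$ and that, for all $\tau>-\frac\kappa2$, the hypotheses of Proposition~\ref{prop:main} hold together with
\begin{equation}\label{eq:crit}
m-4+\frac D\Theta+\frac{m\Theta}{kb^2c}\Big(W_2-\frac{e^2}4\Big)>\frac{mG^2\Theta}{4c\Lambda}.
\end{equation}
Then $v$ is constant.
\end{corollary}

\begin{proof}
Take $\gamma=\frac{m-3}mbc_1$. Then $\Gamma=bG$ and $F=ub(1-c/\Theta)$, and $\Phi$ equals $ubc/\Theta>0$ times the difference of the two sides of \eqref{eq:crit}. Thus $\D Y\geq\Phi|\xi_2|^2$ with $\Phi>0$, and integration gives $\xi_2\equiv0$.
\end{proof}

It remains to choose the constants. All decimal numbers below are exact, and all bounds are rounded in the safe direction.

\section{Uniqueness for long fibers}\label{sec:long}

\subsection{Choice of constants}
Let $t>1$, so that $0<\varepsilon<1$ and $b>0$. We take
\[
C=1+B,\qquad\alpha=\frac{w\varepsilon}{m-2}=\frac{wb}\mu,\qquad c=1+\sigma b,
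\]
with $w$, $\vartheta$ and $\sigma$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|cc}
(k,l)&w&\vartheta&\sigma&\min\{W_1,W_2\}/\varepsilon^2\geq&\frac14(1+\frac km)^2\leq\\ \hline
(3,4)&1/2&2/3&3/7&0.54&0.52\\
(3,8)&0.23&0&0.26&0.408&0.405\\
(7,8)&1/5&1/2&0.09&0.58&0.54\\
(3,l),\ l\geq12&1/5&0&\frac{l-3}{2m}&0.369&0.36
\end{array}
\]
Then $\beta=b$, $e=1-\kappa<1$, and
\[
G=1+\tfrac{m-3}m\big(1+\tfrac lmb\big)+w\tfrac\nu\mu,\qquad\Lambda=2\tau+2+\Big(\tfrac{l-k}m+\tfrac{2(k-1)w}\mu\Big)b .
\]

\begin{lemma}\label{lem:long}
We have $u\leq\frac58e$ and $W_1,W_2\geq\frac14e^2$. For all $\tau>-\frac\kappa2$, the hypotheses of Proposition~\ref{prop:main} hold and $D\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bkappa}, $\varepsilon\leq e\leq(1+\frac km)\varepsilon$ and $b\leq2\varepsilon$. The table therefore gives $W_1,W_2\geq\frac14e^2$. If $k=3$ and $l\geq8$, then $u\leq\frac6{11}e$. If $l=k+1$, then $\kappa>0$ forces $\varepsilon<0.761$, whence $e\geq1.31\varepsilon$ and $u\leq0.817\varepsilon$. In all cases $u\leq\frac58e$.

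Next, $c_1\geq1$ and $c_2-\frac\kappa2=\frac{1+e}2-u\geq\frac38e\geq2\alpha$, which gives \eqref{eq:h1} and $\tau+c_1>0$. Since $\Theta>\frac{1+e}2>e$ and $c_1-c=(\frac lm-\sigma)b\geq\frac u3$, we get \eqref{eq:h2}. Finally, $b,c\leq2\Theta$, so $D=\sigma b+u+\frac e2-\frac{ubc}{4\Theta^2}\geq0$.
\end{proof}

\subsection{Global uniqueness}

\begin{theorem}\label{thm:long}
For every $t>1$, each constant scalar curvature metric conformal to $g_t$ is a constant multiple of $g_t$.
\end{theorem}

\begin{proof}
We verify \eqref{eq:crit}. Suppose first that $m>7$. Then $\Lambda\geq2\Theta$; here we use $\mu\leq14$ for $(k,l)=(3,8)$, and $\mu\leq20.6$ for $(7,8)$. By Lemma~\ref{lem:long}, it suffices to show
\begin{equation}\label{eq:long}
8(m-4)(1+\sigma b)>mG^2 .
\end{equation}
We bound $G>0$ above by an affine function of $b$. By convexity, we then only need to check the endpoints of an interval containing $b$.

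For $(k,l)=(3,8)$, the condition $\kappa>0$ gives $\varepsilon<0.815$ and $b<1.24$, and we have $G\leq1.92+0.53b$. The endpoint inequalities are $56>41$ and $74>73.1$.

For $(7,8)$ we have $b<1.21$ and $G\leq2+0.43b$. The endpoint inequalities are $88>60$ and $97.5>95.3$.

For $l\geq12$, put $r=l/m\in[\frac45,1)$. By \eqref{eq:bkappa}, $rb\leq(1+\frac2m)\varepsilon\leq e<1$. Also $G\leq\frac65+r+r^2b$. At $b=0$ and $b=1/r$, the required inequalities are
\[
\tfrac83(4r-1)>\big(\tfrac65+r\big)^2,\qquad\tfrac43(4r-1)^2>r\big(\tfrac65+2r\big)^2 .
\]
Both hold at $r=\frac45$, and in both the difference of the two sides increases on $[\frac45,1]$.

Now let $m=7$. Then $0<u<\frac58$, $c=1+u$, and $\Theta>\Theta_0:=0.5+1.8u$. Using $e\geq1.6u$, $\varepsilon\geq u/0.817$ and $\Theta_0^2\geq2.5u(1+u)$, we find
\[
D\geq2.5u,\qquad\Lambda\geq2\Theta-1.2u .
\]
Since $u=\frac6{35}\varepsilon(4+\varepsilon)$, we also have
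\[
G=\tfrac{51}{28}+\tfrac{16}{21}u+\tfrac\varepsilon{4(4+\varepsilon)}\leq1.822+0.854u .
\]
With $y=1/\Theta$, it therefore suffices to prove that
\[
4(1+u)(3+2.5uy)(2-1.2uy)-7(1.822+0.854u)^2>0\quad\text{for }0\leq y\leq1/\Theta_0 .
\]
This expression is concave in $y$. At $y=0$ it is concave in $u$, and positive at $u=0$ and $u=\frac58$. At $y=1/\Theta_0$, its product with $\Theta_0^2$ is a polynomial in $u$ bounded below, coefficient by coefficient, by $4.7u+6u^2-4u^3-17u^4$. The latter is positive for $0<u\leq\frac58$.
\end{proof}

\section{Uniqueness between the two Einstein metrics}\label{sec:short}

Let $t_E<t<1$ and $d=-\varepsilon$. Then $0<d<\frac{m+1}{k-1}$, $\mu=m+1-(k-1)d$, and $b<0$.

\subsection{Fibers of moderate length}

\begin{proposition}\label{prop:moderate}
If $d\leq2$ or $l\leq8$, then $v$ is constant.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:ub}
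5|u|\leq\kappa,\qquad|b|\leq\kappa .
\end{equation}
Indeed, $\kappa\geq1+d$, and for $k=3$ we have $|b|=d+\frac{3d-2d^2}{m-2}\leq1+d$. This settles $l\geq12$. For $(3,4)$ we have $\kappa-5|u|=(1-d)^2$. For $(3,8)$ and $(7,8)$, the difference $5|u|-d$ equals $\frac{27d-10d^2}{33}$ and $\frac{73d-42d^2}{39}$, respectively, and both are less than $1$. In these three cases $|b|\leq5|u|$.

We apply Corollary~\ref{cor:crit} with
\[
c_1=\kappa,\qquad c_2=\kappa+|b|,\qquad c=0.975\kappa,\qquad\alpha=\frac{wb}{m-2},\qquad\vartheta=1,
\]
where $w=\frac16$ if $d\leq2$, and $w=\frac12$ otherwise. Then $\Theta>0.475\kappa$ and $2\hat\alpha\leq\frac6{13}|b|$, so the hypotheses of Proposition~\ref{prop:main} hold by \eqref{eq:ub}. Moreover,
\[
e=\tfrac lm|b|,\qquad W_1=\Big(\frac{wq_1}\mu-(k-1)w^2\Big)b^2,\qquad W_2=\Big(\frac{wq_2}\mu-\frac{q_0w^2}2\Big)b^2 .
\]

Put $y=(0.025\kappa+0.95|b|)/\Theta$. By \eqref{eq:ub}, $y\leq2.06$, and $y\leq1$ if $m=7$. Since $|u|+\frac e2\leq\frac{11}{15}|b|$ and $\frac{|u|c}{4\Theta^2}\leq0.2161$, we have
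\[
\frac D\Theta\geq-y,\qquad\frac\Lambda{2\Theta}\geq1+\frac y{1.9}\Big(1-\frac{2(k-1)w}{m-2}\Big).
\]
By concavity in $y$, it follows that $(m-4+\frac D\Theta)\frac\Lambda{2\Theta}\geq L$, where $L=m-4$ if $m\geq11$. For $m=7$ we may take $L=2.9$ if $w=\frac16$, and $L=2.6$ if $w=\frac12$. Let $\lambda=\frac{m-3}m\kappa$. Multiplying \eqref{eq:crit} by $\frac\Lambda{2\Theta}\geq1$, we see that it follows from
\begin{equation}\label{eq:short}
L+\frac{0.48\,m}{kb^2}\Big(W_2-\frac{e^2}4\Big)>\frac{(m-3)G^2}{7.8\,\lambda},\qquad G=1+\lambda+\frac{w\nu}{m-2}>0,
\end{equation}
provided that $W_2\geq\frac14e^2$.

Suppose that $d\leq2$. If $k=3$, then
\[
\frac{W_1}{b^2}\geq\frac l{3(l+4)}-\frac1{18}\geq\frac l{4(l+6)}\geq\frac{e^2}{4b^2}.
\]
Also $W_2\geq W_1$ for $l\geq8$, and $W_2\geq\frac18b^2$ for $l=4$. If $k=7$, then $W_1,W_2\geq\frac13b^2$. So $W_1,W_2\geq\frac14e^2$ in all cases. For $m\geq11$ we have $0.72\leq\lambda\leq3.8$ and $G\leq1.21+\lambda$. By convexity in $\lambda$, the right side of \eqref{eq:short} is then at most $0.85(m-3)<m-4$. For $m=7$ we have $0.57\leq\lambda\leq2.54$ and $G\leq1.14+\lambda$, and the right side is at most $2.74<2.9$.

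Suppose now that $d>2$ and $l\leq8$. Then $W_1,W_2\geq\frac12b^2\geq\frac14e^2$. We have $G\leq1+\lambda$ if $l=k+1$, and $G\leq1.32+\lambda$ for $(3,8)$. Since $\lambda>2$, the resulting bounds for the right side of \eqref{eq:short} increase with $\lambda$. The following table proves \eqref{eq:short}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|cc|cc}
(k,l)&d\in&\mu\leq&\lambda\leq&\text{left side}\geq&\text{right side}\leq\\ \hline
(3,4)&[2,3]&4&3.76&3.3&3.1\\
(3,4)&[3,4)&2&5.15&4.1&3.8\\
(3,8)&[2,4]&8&5.07&8.9&8.3\\
(3,8)&[4,6)&4&7.71&11.4&10.9\\
(7,8)&[2,\frac83)&4&5.07&16&11.2
\end{array}
\]
Hence Corollary~\ref{cor:crit} applies.
\end{proof}

\subsection{Short fibers}
As $n$ grows, $t_E$ tends to $0$. To reach it we take $c_1$ much smaller than $\kappa$. Then $\tau+c_1$ may be negative, so we modify $Y$ on the set $\{\tau<0\}$.

\begin{proposition}\label{prop:veryshort}
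If $k=3$, $l\geq12$ and $d\geq2$, then $v$ is constant.
\end{proposition}

\begin{proof}
Here $m\geq15$ and $b=-\omega d$, where $\omega=\frac{m+1-2d}{m-2}\in(0,1)$. We choose
\begin{gather*}
c_1=\kappa-d=1+\frac{3d}m+\frac{6d^2}{m(m-1)},\qquad c_2=\kappa,\qquad c=0.8c_1,\\
\alpha=-\frac{2d}{3(m-2)},\qquad\gamma=\frac{m-2}mbc_1,\qquad\vartheta=0.9,
\end{gather*}
so that $\beta=-d$. Define $Y$ by \eqref{eq:Y} where $\tau\geq0$, and by
\begin{equation}\label{eq:Yminus}
Y=HC\xi+\tfrac d8\tau\xi_2-\gamma(\nabla_\xi\Pi)\xi+\alpha\,Q(H)\xi
\end{equation}
where $\tau<0$. Near $\{\tau=0\}$, the two expressions differ by $\tau$ times a smooth field, and $\nabla\tau=0$ almost everywhere on that set. So $Y$ is Lipschitz, and $\D Y$ can be computed piecewise almost everywhere. We show that, in both regions, $\D Y$ is bounded below by a positive multiple of $|\xi_2|^2$. Integration then gives the result.

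\smallskip
\emph{Step 1: bounds for the constants.} The quotient $c_1/d$ is convex in $d\in[2,\frac{m+1}2]$. With $y=\frac{2d}{m+1}<1$, we obtain
\begin{equation}\label{eq:c1}
4|\alpha|\leq\frac{4.8d}m\leq c_1\leq0.76d,\qquad1\leq c_1\leq1+1.6y+1.83y^2 .
\end{equation}
Hence $|\gamma|=\frac{m+1}m(1-y)c_1d\leq\min\{4.43\omega,\,1.24\}\,d$. As $-2\leq\nu\leq\mu$, this gives
\[
|\Gamma|/d\leq\min\big\{1+5.1\omega,\ 2.24+\tfrac23\omega\big\}\leq2.91 .
\]
We also have $c_1+c_2-4|\alpha|\geq d+2$, $W_1\geq0.51d^2$ and $W_2\geq1.32d^2$. Put $\tau_+=\max\{\tau,0\}$ and
\[
Z=\frac{3\Gamma^2}{4d^2(2\tau_++d+2)} .
\]
Then
\begin{equation}\label{eq:Z}
\begin{aligned}
&Z\leq\tfrac18\min\big\{1+5.1\omega,\ 2.24+\tfrac23\omega\big\}^2\leq0.125+2.5\omega&&\text{if }d\geq4,\\
&Z\leq\frac{3.18}{\tau_++2}\quad\text{and}\quad\omega\geq\tfrac8{13}&&\text{if }d\leq4.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: the region $\tau\geq0$.} The hypotheses of Proposition~\ref{prop:main} follow from \eqref{eq:c1} and $\beta<b<0$. Since $|e_1|\leq d$, the second term on the right of \eqref{eq:main} is nonnegative. The first is $|b|c_1\Pi_0(\xi,\xi)\geq-0.152\,\omega d^2|\xi_2|^2$.

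To estimate $\Phi$, put $x=\frac{(1+\omega)^2}4\frac c\Theta\in(0,1]$. By \eqref{eq:c1}, $\frac{\tau+\kappa}\Theta\leq\frac\kappa c\leq\frac54(1+\frac m{4.8})$. Therefore
\begin{align*}
(m-3)(\beta u-F)-(\tau+\kappa)F'&=\frac{3d^2}m\Big(-\frac l4(1-\omega)^2+x\Big(l-\frac{\tau+\kappa}\Theta\Big)\Big)\\
&\geq\big(-\tfrac34(1-\omega)^2+1.36x\big)d^2 .
\end{align*}
Furthermore $e_2=u$, $|u|\leq0.2d$ and $0\leq F'\leq0.79xd$, so
\[
uF'-\tfrac14(e_2+F')^2=-\tfrac14(F'-u)^2\geq-(0.24x+0.01)d^2 .
\]
Altogether,
\[
\D Y\geq\big(h(\omega)+1.12x-Z\big)d^2|\xi_2|^2,\qquad h(\omega)=1.31-0.152\omega-\tfrac34(1-\omega)^2 .
\]
We check that the coefficient is positive, using \eqref{eq:Z}. Suppose that $d\geq4$. For $\omega\leq0.2$ we have $Z<0.52<0.56\leq h(\omega)$. On $[0.2,1]$, the concave function $h(\omega)-\frac18(2.24+\frac23\omega)^2$ is positive at both endpoints. If instead $d\leq4$, then $\omega\geq\frac8{13}$ and $c\geq0.8$ give
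\[
h(\omega)+1.12x-Z\geq1.1+\frac{0.58}{\tau+0.8}-\frac{3.18}{\tau+2}=\frac{1.1\tau^2+0.48\tau+0.376}{(\tau+0.8)(\tau+2)}>0 .
\]

\smallskip
\emph{Step 3: the region $\tau<0$.} Here $|\xi|^2<\kappa-2|\tau|$ and $\kappa\leq1.76d$. Put
\[
X=c_1\xi_1+\big(\kappa+\tfrac d8\big)\xi_2,\qquad N=(m-2)\alpha\,Q(\xi\otimes\xi)+\tfrac\Gamma2\nabla_\xi\Pi .
\]
Apply Lemma~\ref{lem:id} and \eqref{eq:BC} to \eqref{eq:Yminus}, and discard the term $\frac d8(m-2)|\tau||\xi_2|^2\geq0$. Since $(m-2)\beta u\geq2.6\omega d^2$, we get
\begin{align*}
\D Y\geq{}&\langle C,H^2\rangle-\tfrac98d\tau\eta+\tfrac{ld}8\tau^2+\alpha\langle Q(H),H\rangle+H(\xi,X)-\langle H,N\rangle\\
&+\alpha\varepsilon\big(q_1|\xi_1|^2+q_2|\xi_2|^2\big)+(2.6\omega-0.22)d^2|\xi_2|^2 .
\end{align*}
Write $H=K+\frac{9d\tau}{16c_*}\Pi_0$, where $c_*=c_1+\frac{3d}m\geq\frac{7.8d}m$. The first three terms add up to
\[
\langle C,K^2\rangle+ld\tau^2\Big(\frac18-\frac{243d}{256mc_*}\Big)\geq\langle C,K^2\rangle .
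\]
The terms containing $Q$ or $N$ are unchanged if $H$ is replaced by $K$, while $H(\xi,X)\geq K(\xi,X)-\frac9{16}d|\tau||\xi_1|^2$. By Lemma~\ref{lem:Q}(i),
\[
\langle C,K^2\rangle+\alpha\langle Q(K),K\rangle\geq\sum_{i,j}a_iK_{ij}^2
\]
in an adapted frame, where $a_i=c_1$ for vertical indices and $a_i=a:=\kappa-4|\alpha|$ for horizontal ones. By \eqref{eq:c1}, $\kappa\leq1.185a$ and $c_1+a\geq\max\{\kappa,d+2\}$.

Give the space of all matrices the inner product $\sum a_iA_{ij}A'_{ij}$. On symmetric matrices $K$, the functionals $K(\xi,X)$ and $\langle K,N\rangle$ are represented by the matrices with entries $(X\otimes\xi)_{ij}/a_i$ and $2N_{ij}/(a_i+a_j)$. These are orthogonal, by the last assertion of Lemma~\ref{lem:Q}(ii). Completing the square gives
\begin{multline*}
\sum_{i,j}a_iK_{ij}^2+K(\xi,X)-\langle K,N\rangle\geq-\frac{|\xi|^2}4\Big(c_1|\xi_1|^2+\frac{(\kappa+d/8)^2}a|\xi_2|^2\Big)\\
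-\frac{\frac89d^2|\xi_1|^2|\xi_2|^2+\frac34\Gamma^2|\xi_2|^2}{c_1+a}-\frac{q_0d^2|\xi_2|^4}{9a}.
\end{multline*}
We now apply \eqref{eq:CS} and collect terms. The coefficient of $|\xi_1|^2$ in the resulting lower bound for $\D Y$ is at least
\[
W_1-\tfrac14c_1(\kappa-2|\tau|)-\tfrac9{16}d|\tau|\geq(0.51-0.495)d^2>0,
\]
as one sees at the endpoints $|\tau|=0$ and $|\tau|=\frac\kappa2$. The coefficient of $d^2|\xi_2|^2$ is at least
\[
\Big[2-\frac{18}{l^2-1}-0.009-0.395\,\frac{l-4}{l-1}\Big]-\frac{1.185\cdot1.885^2}4-0.22+2.6\omega-Z .
\]
The bracket is at least $1.57$ for $l\geq12$. So this coefficient is at least $0.29+2.6\omega-Z$, which is positive by \eqref{eq:Z}.
\end{proof}

\subsection{Global uniqueness}

\begin{theorem}\label{thm:short}
For every $t_E\leq t<1$, each constant scalar curvature metric conformal to $g_t$ is a constant multiple of $g_t$.
\end{theorem}

\begin{proof}
For $t>t_E$, combine Propositions~\ref{prop:moderate} and~\ref{prop:veryshort}. For $t=t_E$, the metric is Einstein by \eqref{eq:bkappa} and does not have constant curvature by \eqref{eq:R}, so Obata's theorem~\cite{Oba} applies.
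\end{proof}

\section{Remarks on minimizers and multiplicity of solutions}\label{sec:final}

Every conformal class contains a minimizer of the Hilbert--Einstein functional, see \cite{Sch}. A solution that is unique up to scale is therefore minimizing, and Theorems~\ref{thm:long} and~\ref{thm:short} have the following consequence.

\begin{corollary}
For $t\geq t_E$, $t\neq1$, the Yamabe constant of $(M,[g_t])$ equals
\[
\Big(\frac{k(k-1)}{t^2}+l(l+3k-1)-kl\,t^2\Big)\big(t^k\,\Vol(M,g_1)\big)^{2/m},
\]
and it is attained only by the constant multiples of $g_t$.
\end{corollary}

On the spheres, $g_t$ has positive Morse index for $t<t_1$ by \cite{BP}, so it is neither minimizing nor unique. The value $t_1$ is determined by $\scal(g_{t_1})=2(m^2-1)$. This gives
\[
t_1^2=\tfrac{3\sqrt2-4}2,\quad t_E^2=\tfrac15\quad\text{on }S^7,\qquad\quad t_1^2=\tfrac{\sqrt{19}-4}2,\quad t_E^2=\tfrac3{11}\quad\text{on }S^{15}.
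\]
We do not know whether uniqueness persists down to $t_1$ in these two cases. In high dimensions it does not, and the threshold $t_E^2=\frac2{m+3}$ is optimal up to a logarithmic factor.

\begin{proposition}\label{prop:sharp}
Let $m=4n+3$ and $t^{-2}=1+m\log m$. For all large $n$, the metric $g_t$ on $S^m$ is a strict local minimizer of the Hilbert--Einstein functional among conformal metrics of the same volume, but it is not a global minimizer. In particular, $[g_t]$ contains another solution.
\end{proposition}

\begin{proof}
By \eqref{eq:bkappa},
\[
\frac{\scal(g_t)}{m(m-1)}=t^2\kappa=1+(6+o(1))\frac{\log m}m,\qquad t^{6/m}=1-(3+o(1))\frac{\log m}m .
\]
For large $n$, the first positive eigenvalue of the Laplacian of $g_t$ is $2(m+1)$, by \cite[Theorem A]{BLP}. It exceeds $\scal(g_t)/(m-1)$, so $g_t$ is a strict local minimizer. On the other hand, the product of the two displayed quantities exceeds $1$. Thus $\scal(g_t)\Vol(g_t)^{2/m}$ is larger than its value at the round metric, which bounds every Yamabe constant from above by Aubin's inequality~\cite{Aub}.
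\end{proof}

\end{document}
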